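\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pb}{\mathcal{P}}
\newcommand{\JCA}{\mathrm{JCA}}
\newcommand{\eq}{\simeq}
\newcommand{\rep}{\leftrightarrow}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\wrap}{\mathrm{wrap}}
\newcommand{\oi}{{\bar\imath}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\ex}[1]{\lceil #1\rceil}

\title{Joint Herbrand Constraint Abduction is Undecidable}
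\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given implications between conjunctions of equations over finite trees, joint constraint abduction asks for a single constraint that is consistent with every premise and makes every implication valid. The problem was introduced by Maher in 2005 and underlies type inference for generalized algebraic data types. We prove that it is undecidable, already for two implications. We also classify all finite signatures. The problem is undecidable as soon as some symbol has arity at least two. Otherwise it is in PSPACE, and it is either NP-complete or equivalent to solving word equations. As a consequence, typability is undecidable in a recursion-free calculus with type equality witnesses that rejects inaccessible branches.
\end{abstract}

\section{Introduction}

Many type checkers translate a program into equations between types and solve them by unification. This scheme no longer suffices when the branches of a program come with assumptions of their own, as they do with generalized algebraic data types (GADTs). Each branch then yields an implication, from the equations it may assume to the equations it needs. For instance, consider a function that takes an expression of type $\kw{expr}(x)$ and returns a value of type $y$. Suppose it has one branch for integer literals, which returns an integer, and one for boolean literals, which returns a boolean. The implications are
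\[
x\eq\kw{int}\ \Rightarrow\ y\eq\kw{int},
\qquad\qquad
x\eq\kw{bool}\ \Rightarrow\ y\eq\kw{bool}.
\]
The expected type is described by the hypothesis $x\eq y$, which occurs in neither implication and has to be abduced. The hypothesis $x\eq\kw{list}(\kw{int})$ also makes both implications valid, but only because it contradicts their premises: it gives a type at which no branch can be entered. One therefore looks for a hypothesis that makes every implication valid and is consistent with every premise. This is the \emph{joint constraint abduction} problem of \citet{Maher05}. To the best of our knowledge, the question whether the existence of such a hypothesis is decidable has been open since the problem was introduced.

In this paper we answer the question for every finite signature that has at least two ground terms.
\begin{itemize}
\item If some symbol has arity at least two, the problem is undecidable. Three implications suffice, and two suffice if the signature contains a second non-constant symbol. The case of one implication is trivial.
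\item If all symbols have arity at most one, the problem is in PSPACE. It is NP-complete if there is at most one unary symbol. Otherwise it is equivalent to the satisfiability of word equations, under nondeterministic polynomial reductions.
\end{itemize}

Our approach is related to an idea of \citet{EP14}. To compute the ground consequences of a clause set, they single out a set of \emph{abducible} constants and unify terms modulo equations between these constants. The equations that unification cannot solve are kept in a constraint instead of causing a failure. Here the parameters of the unknown hypothesis play a part similar to that of the abducible constants. In the undecidability proof, one implication tests whether two terms agree modulo equations between abducibles, while the other replaces the abducibles by prescribed terms. Together they express a step of parallel replacement. In the decision procedure, unification is run on a hypothesis that is not yet known, and, in the style of their calculus, its residual equations are collected in a constraint on words.

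\subsection*{Related Work}

\citet{Maher05} studies the structure of the solutions of abduction problems over finite trees. For one implication, \citet{MH08} compute the finite set of so-called fully maximal solutions. They also give a finite representation of the maximally general solutions when all function symbols are unary. \citet{SSS08} base GADT type inference on this form of abduction. If premises are allowed to become contradictory, the hypothesis can be taken to be ground, and the problem falls within the decidable first-order theory of finite trees \citep{Maher88,CL89}. This theory is the basis of the approach of \citet{SP07}. With the consistency requirement, the quantification over hypotheses cannot be removed in this way.

Simultaneous rigid $E$-unification is a similar problem for uninterpreted symbols. It is undecidable \citep{DV96}, and this result has been cited in connection with GADTs \citep{SPSV09}. The known reductions do not carry over: they rely on premises such as $f(a)\eq a$ or $a\eq b$, which are contradictory over finite trees. The closest earlier result that we know of is due to \citet{VM10}. They observe that an equational premise acts as a substitution, and derive the undecidability of proof search when equality is a logical connective. We use this observation. In their setting, a quantifier prefix declares which variables are rigid and where these may occur, and there is no consistency requirement. Here no such declarations are available. They must be enforced by the same two premises that carry the computation, and this is the main difficulty.

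Two further ingredients are classical. Fixing the shape of a list by comparing it with a shifted copy goes back to the undecidability of second-order unification \citep{Goldfarb81,LV00}. Combining concatenation with letter-wise conditions to obtain undecidability is in the tradition of \citet{BS88}.

\subsection*{Organization of the Paper}

Section \ref{sec:prel} defines the problem and describes its solutions as substitutions. Section \ref{sec:rep} introduces replacement systems, whose solvability is undecidable, and Section \ref{sec:undec} reduces them to abduction. Monadic signatures are handled in Section \ref{sec:mon}, and type inference in Section \ref{sec:types}. Two technical proofs are given in the appendices.

\section{Preliminaries}
\label{sec:prel}

\subsection{Basic Definitions}

We fix a finite signature $\F$ containing a constant $c$ and at least one other symbol. Terms, substitutions, unifiers and most general unifiers (mgus) are defined as usual. Substitutions are written in postfix notation. The \emph{size} of a term is its number of symbol occurrences.

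A \emph{constraint} is a formula $\exists\vec z\,(s_1\eq t_1\wedge\dots\wedge s_k\eq t_k)$, and $\top$ denotes the empty conjunction. Satisfiability and validity refer to the algebra of ground terms over $\F$.

\begin{definition}
\label{def:jca}
An \emph{abduction problem} is a finite set of \emph{implications} $B_i\Rightarrow C_i$, where $B_i$ and $C_i$ are constraints. An \emph{answer} is a constraint $A$ such that, for every $i$:
\begin{enumerate}
\item[(a)] $A\wedge B_i$ is satisfiable;
\item[(b)] $A\wedge B_i\rightarrow C_i$ is valid.
\end{enumerate}
$\JCA(\F)$ is the problem of deciding whether a given abduction problem has an answer.
\end{definition}

A single implication $B\Rightarrow C$ has an answer iff $B\wedge C$ is satisfiable, in which case $C$ is an answer. For this reason it is customary to assume that each $B_i\wedge C_i$ is satisfiable. All the problems built in our lower bounds satisfy this assumption, and they are quantifier-free.

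\subsection{Answers and Abducible Parameters}

Let $X$ be the set of free variables of an abduction problem. A \emph{parameter} is a variable that does not occur in the problem; we write $\alpha,\beta,\dots$ for parameters. Conditions (a) and (b) are unaffected if the free variables of $A$ outside $X$ are existentially quantified. By solving the equations in $A$, we may thus assume that an answer has the form
\[
\exists\vec\alpha\ \bigwedge_{x\in X} x\eq x\theta,
\]
where $\theta$ maps $X$ to terms whose variables are the parameters $\vec\alpha$. We identify this constraint with $\theta$. A conjunction of equations is \emph{trivial} if the two sides of each equation are identical.

\begin{lemma}
\label{lem:ans}
Let $B=\exists\vec y\,B'$ and $C=\exists\vec z\,C'$, where $B',C'$ are quantifier-free and $\vec y,\vec z,X$ are pairwise disjoint. Then $\theta$ satisfies (a) for $B\Rightarrow C$ iff $B'\theta$ is unifiable. In this case, let $\mu$ be an mgu of $B'\theta$ not involving $\vec z$. Then $\theta$ satisfies (b) iff $C'\theta\mu\nu$ is trivial for some substitution $\nu$ of the variables $\vec z$.
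\end{lemma}

\begin{proof}
The first claim is immediate. The values given to $X$ by the solutions of $\theta\wedge B$ are the ground instances of $\theta\mu$. Let $\vec v$ list the variables in $X\theta\mu$. Then (b) states that every ground assignment of $\vec v$ extends to a solution of $C'\theta\mu$. This holds if $\nu$ exists.

Conversely, assume (b) and let $\eta$ be an mgu of $C'\theta\mu$. Every tuple of ground terms of the right length is an instance of $\vec v\eta$. Since there are two ground terms with distinct heads, the components of $\vec v\eta$ are pairwise distinct variables. After a renaming, $\eta$ is therefore the identity on $\vec v$, and its restriction to $\vec z$ is the required $\nu$.
\end{proof}

\begin{example}
Consider the implications $x\eq a\Rightarrow y\eq f(a,a)$ and $x\eq b\Rightarrow y\eq f(a,b)$, where $a,b$ are distinct constants. Condition (a) forces $x\theta$ to be a parameter $\alpha$. The two mgus are then $\{\alpha\mapsto a\}$ and $\{\alpha\mapsto b\}$, and (b) forces $y\theta=f(a,\alpha)$.
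\end{example}

The next relation is the one on which the unification of \citet{EP14} is based, with parameters in place of abducible constants.

\begin{definition}
Let $\X$ be a set of equations between parameters. We write $s\sim_\X t$ if $s$ and $t$ become identical when every parameter is replaced by a fixed representative of its class under the equivalence generated by $\X$.
\end{definition}

\section{Replacement Systems}
\label{sec:rep}

In this section and the next, $\F$ contains a symbol $f$ of arity at least two. We first code lists and letters with $f$ and $c$. We then define an intermediate problem, which involves two relations of parallel replacement.

\subsection{Coded Terms}

We write $\pr{s}{t}$ for $f(s,t,c,\dots,c)$. A term is \emph{coded} if its head is $f$ and its first two arguments have head $f$. Every instance of a coded term is coded. For $k\geq 0$, let
\[
\pi_0(s)=\pr{s}{c},\qquad \pi_{k+1}(s)=\pr{c}{\pi_k(s)},\qquad \cd_k(s,t)=\pr{\pi_k(s)}{\pi_0(t)}.
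\]
The terms $\cd_k(s,t)$ are coded, and the terms $\pi_k(s)$ are not. If $k\neq k'$, then $\cd_k(s,t)$ and $\cd_{k'}(s',t')$ are not unifiable, because $\pi_0(s)$ and $\pi_{j+1}(s')$ clash in their second argument.

We write $s\cdot t$ for $\cd_0(s,t)$ and call such a term a \emph{cell}. The ground terms $\cd_k(c,c)$ with $k\geq1$ are called \emph{letters}. For a word $w=p_1\dots p_n$ of letters and a letter $o$, we let $[w;o]=p_1\cdot(p_2\cdot(\dots(p_n\cdot o)))$. In particular $[\varepsilon;o]=o$. The term $[w;o]$ determines $w$ and $o$.

\subsection{Parallel Replacement}

\begin{definition}
Let $E$ be a set of pairs of ground terms. We denote by $\rep_E$ the least relation on ground terms that contains $E\cup E^{-1}$ and satisfies $h(s_1,\dots,s_n)\rep_E h(t_1,\dots,t_n)$ whenever $h\in\F$ has arity $n\geq0$ and $s_j\rep_E t_j$ for all $j$. A pair in $E\cup E^{-1}$ is a \emph{root step}.
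\end{definition}

This relation is reflexive and symmetric, but not transitive in general. The following proposition shows that cells and letters behave under it as if they were built from symbols of the signature.

\begin{proposition}
\label{prop:dec}
Let $E$ be a set of pairs of coded ground terms. If $\cd_k(s,t)\rep_E v$ is not a root step, then $v=\cd_k(s',t')$ with $s\rep_E s'$ and $t\rep_E t'$. In particular, if $p$ is a letter and $p\rep_E v$ is not a root step, then $v=p$.
\end{proposition}

\begin{proof}
A term that is not coded takes part in no root step. Hence $c$ is related only to itself. By induction on $j$, $\pi_j(s)\rep_E v'$ implies $v'=\pi_j(s')$ with $s\rep_E s'$. It remains to apply this to the arguments of $\cd_k(s,t)$.
\end{proof}

Parallel replacement can be expressed by equality modulo equations between parameters.

\begin{proposition}
\label{prop:abd}
Let $E$ be a finite family of pairs $e=(l_e,r_e)$ of ground terms, and let $\A$ consist of pairwise distinct parameters $\alpha_e,\alpha'_e$. Let
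\[
\X=\{\alpha_e\eq\alpha'_e\mid e\in E\},\qquad
\kappa=\{\alpha_e\mapsto l_e,\ \alpha'_e\mapsto r_e\mid e\in E\}.
\]
Then $s\rep_E t$ iff there are terms $v,v'$ with variables in $\A$ such that $v\sim_\X v'$, $v\kappa=s$ and $v'\kappa=t$.
\end{proposition}

\begin{proof}
Both directions are by induction, on the derivation of $s\rep_E t$ and on $v$ respectively. Root steps correspond to $\{v,v'\}=\{\alpha_e,\alpha'_e\}$. The case where $v=v'$ is a parameter follows from reflexivity. The remaining case is that of two terms with the same head in $\F$.
\end{proof}

\subsection{Systems and Their Solutions}

\begin{definition}
A \emph{replacement system} $\R$ consists of a finite set $U$ of variables, called \emph{unknowns}, and of the following data for $i=1,2$:
\begin{itemize}
\item a finite set $E_i$ of \emph{rules}, which are pairs $(l,r)$ of coded terms that are not unifiable with each other;
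\item a finite set $G_i$ of \emph{goals}, which are pairs of terms.
\end{itemize}
All the variables in rules and goals belong to $U$. A \emph{solution} is a ground substitution $\rho$ of $U$ such that $s\rho\rep_{E_i\rho}t\rho$ for $i=1,2$ and all $(s,t)\in G_i$.
\end{definition}

\begin{example}
Let $p,o$ be distinct letters, $E_1=\{(o,p\cdot o)\}$ and $G_1=\{(p\cdot u,u)\}$, with $E_2=G_2=\emptyset$. The solutions map $u$ to the lists $[p^n;o]$ with $n\geq0$.
\end{example}

\begin{lemma}
\label{lem:rep}
The solvability of replacement systems is $\Sigma^0_1$-hard.
\end{lemma}

\begin{proof}
See Appendix \ref{app:tiling}. The rules in $E_1$ act on the ends of lists and express concatenation. The rules in $E_2$ act on letters and express letter-wise conditions. Together they describe the tilings of a rectangle.
\end{proof}

\section{Undecidability}
\label{sec:undec}

We now associate an abduction problem $\Pb(\R)$ with every replacement system $\R$. Each rule is represented by two abducible parameters, and each goal by two terms that contain such parameters. For the rules in $E_1$, the first premise gives the two parameters the values $l$ and $r$, and the second premise gives them a common value. For the rules in $E_2$, the premises exchange their parts.

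The common value is a large term, which serves two purposes. Through the occurs check, it keeps the two parameters out of the terms in which they must not appear. Through its size, it cannot be imitated by a ground subterm of a goal.

\subsection{Definition of $\Pb(\R)$}

We write $\oi$ for $3-i$, and regard $E_1,E_2$ (and likewise $G_1,G_2$) as disjoint index sets. If $\F$ contains a non-constant symbol $g\neq f$, we let $\wrap(t)=g(t,c,\dots,c)$. Otherwise we let $\wrap(t)=\pr{c}{t}$. In both cases $\wrap(t)$ is not unifiable with any coded term.

\begin{definition}
\label{def:P}
The variables of $\Pb(\R)$ are those in $U$ and, for $i=1,2$, the fresh variables
\[
H_i=\{h_e,h'_e\mid e\in E_i\},\qquad Y_i=\{y_\gamma,y'_\gamma\mid\gamma\in G_i\}.
\]
Let $Z_i$ be a term obtained by nesting $\pr{\cdot}{\cdot}$ over $c$, the variables in $U\cup Y_\oi$ and the two components of every goal in $G_i$. Choose pairwise distinct ground terms $t_e$ of the same size, for $e\in E_1\cup E_2$, and let
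\[
J_e=\wrap(\pr{t_e}{Z_i})\qquad\text{for } e\in E_i.
\]
For $i=1,2$, the problem $\Pb(\R)$ contains the implication $B_i\Rightarrow C_i$, where
\begin{align*}
B_i&=\bigwedge_{e=(l,r)\in E_i}(h_e\eq l\wedge h'_e\eq r)\ \wedge\ \bigwedge_{e\in E_\oi}(h_e\eq J_e\wedge h'_e\eq J_e),\\
C_i&=\bigwedge_{\gamma=(s,t)\in G_i}(y_\gamma\eq s\wedge y'_\gamma\eq t)\ \wedge\ \bigwedge_{\gamma\in G_\oi}y_\gamma\eq y'_\gamma.
\end{align*}
If $f$ is the only non-constant symbol in $\F$, then $\Pb(\R)$ also contains $B_3\Rightarrow\top$, where $B_3=\bigwedge_{h\in H_1\cup H_2}h\eq c$.
\end{definition}

Each $B_i\wedge C_i$ is satisfiable: choose values for $U$, then for $Y_1\cup Y_2$, then for $H_1\cup H_2$.

\subsection{Normal Answers}

\begin{definition}
A substitution $\theta$ of the variables of $\Pb(\R)$ is \emph{normal} if the following conditions hold.
\begin{enumerate}
\item The terms $\alpha_e=h_e\theta$ and $\alpha'_e=h'_e\theta$, for $e\in E_1\cup E_2$, are pairwise distinct parameters. We let $\A_i=H_i\theta$.
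\item $u\theta$ is ground for every $u\in U$.
\item For $y\in Y_i$, all the parameters in $y\theta$ belong to $\A_i$.
\end{enumerate}
For such a $\theta$ we define
\begin{align*}
\X_i&=\{\alpha_e\eq\alpha'_e\mid e\in E_i\},\\
\kappa_i&=\{\alpha_e\mapsto l\theta,\ \alpha'_e\mapsto r\theta\mid e=(l,r)\in E_i\},\\
\mu_i&=\kappa_i\cup\{\alpha_e\mapsto J_e\theta\kappa_i,\ \alpha'_e\mapsto J_e\theta\kappa_i\mid e\in E_\oi\}.
\end{align*}
\end{definition}

\begin{proposition}
\label{prop:mgu}
If $\theta$ is normal, then $\mu_i$ is a ground mgu of $B_i\theta$ for $i=1,2$, and $\theta$ satisfies Condition (a) for all the implications of $\Pb(\R)$.
\end{proposition}

\begin{proof}
The left-hand sides of $B_i\theta$ are pairwise distinct parameters. Those in $\A_i$ are equated with ground terms. For $e\in E_\oi$, the variables of $J_e$ belong to $U\cup Y_i$, so all the parameters in $J_e\theta$ belong to $\A_i$. The system $B_i\theta$ is thus triangular, and $\mu_i$ is its solved form. If $B_3$ is present, then $B_3\theta$ is already in solved form.
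\end{proof}

\begin{lemma}
\label{lem:normal}
If $\Pb(\R)$ has an answer, then it has a normal answer.
\end{lemma}

\begin{proof}
Let $\theta$ be an answer. By Lemma \ref{lem:ans}, every $B_i\theta$ is unifiable.

We first show that $h\theta$ is a parameter for $h\in H_i$. The premise $B_i$ equates $h$ with a term of head $f$. Another premise equates $h$ with a term of a different head: this is $B_\oi$ if the symbol $g$ exists, and $B_3$ otherwise. Hence $h\theta$ cannot have a head in $\F$.

Next, any two distinct variables in $H_1\cup H_2$ are equated, by one and the same premise, with terms that are not unifiable:
\begin{itemize}
\item If they belong to the same rule $(l,r)\in E_i$, then $B_i$ equates them with $l$ and $r$.
\item If they belong to distinct rules $e,e'\in E_i$, then $B_\oi$ equates them with $J_e$ and $J_{e'}$, and $t_e\neq t_{e'}$.
\item If they belong to $e\in E_1$ and $e'\in E_2$, then $B_1$ equates them with a coded term and with $J_{e'}$.
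\end{itemize}
Their images under $\theta$ are therefore distinct, and Condition 1 holds.

Now let $\alpha\in\A_i$. The system $B_\oi\theta$ contains an equation $\alpha\eq J_e\theta$ with $e\in E_i$, and $J_e\theta$ is not a variable. By the occurs check, $\alpha$ does not occur in $J_e\theta$. It thus occurs in no term $x\theta$ with $x\in U\cup Y_\oi$.

Let $\delta$ map every parameter outside $\A_1\cup\A_2$ to $c$. By the previous paragraph, $\theta\delta$ is normal, so it satisfies (a) by Proposition \ref{prop:mgu}. As a constraint, $\theta\delta$ entails $\theta$, so it also satisfies (b).
\end{proof}

The next lemma is the main step of the reduction.

\begin{lemma}
\label{lem:main}
A normal substitution $\theta$ is an answer to $\Pb(\R)$ iff, for $i=1,2$ and every goal $\gamma=(s,t)\in G_i$,
\begin{equation}
\label{eq:three}
y_\gamma\theta\kappa_i=s\theta,\qquad y'_\gamma\theta\kappa_i=t\theta,\qquad y_\gamma\theta\sim_{\X_i}y'_\gamma\theta.
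\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ans} and Proposition \ref{prop:mgu}, $\theta$ is an answer iff $C_1\theta\mu_1$ and $C_2\theta\mu_2$ are trivial. Fix a goal $\gamma=(s,t)\in G_i$, and let $v=y_\gamma\theta$ and $v'=y'_\gamma\theta$. The parameters of $v$ and $v'$ belong to $\A_i$, and $s\theta,t\theta$ are ground. Hence the two equations of $C_i$ for $\gamma$ become trivial iff $v\kappa_i=s\theta$ and $v'\kappa_i=t\theta$. Assuming these two equalities, it remains to show that the equation of $C_\oi$ for $\gamma$ expresses the third condition:
\[
v\mu_\oi=v'\mu_\oi\quad\text{iff}\quad v\sim_{\X_i}v'.
\]
The ``if'' direction holds because $\alpha_e\mu_\oi=\alpha'_e\mu_\oi$ for all $e\in E_i$.

For the converse, consider the ground terms
\[
\alpha_e\mu_\oi=\wrap(\pr{t_e}{Z_i\theta\kappa_\oi}),\qquad e\in E_i.
\]
They are pairwise distinct, and they all have the same size $m$. They contain $s\theta$ and $t\theta$ as proper subterms, so these two terms have size less than $m$.

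Suppose that $v\mu_\oi=v'\mu_\oi$ and $v\not\sim_{\X_i}v'$. Then $v$ and $v'$ have a common position at which their heads are distinct and are not the two parameters of one rule. As $v\mu_\oi=v'\mu_\oi$, these heads can be neither two symbols of $\F$ nor parameters of two different rules. So at this position one term has a parameter $\alpha\in\A_i$, and the other has a non-variable subterm $w$ with $w\mu_\oi=\alpha\mu_\oi$.

If $w$ contained a parameter, $w\mu_\oi$ would have size greater than $m$. Hence $w$ is ground and has size $m$. Being ground, it is a subterm of $v\kappa_i=s\theta$ or of $v'\kappa_i=t\theta$. This is a contradiction.
\end{proof}

\subsection{Undecidability Theorem}

\begin{theorem}
\label{thm:undec}
If $\F$ contains a symbol of arity at least two, then $\JCA(\F)$ is $\Sigma^0_1$-complete. This holds for quantifier-free problems with three implications, and with two implications if $\F$ contains at least two non-constant symbols.
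\end{theorem}

\begin{proof}
Answers can be enumerated and checked by Lemma \ref{lem:ans}, so the problem is in $\Sigma^0_1$. By Lemma \ref{lem:rep}, it suffices to show that $\R$ has a solution iff $\Pb(\R)$ has an answer.

If $\Pb(\R)$ has an answer, then it has a normal answer $\theta$ by Lemma \ref{lem:normal}. Let $\rho$ be the restriction of $\theta$ to $U$. By Lemma \ref{lem:main} and Proposition \ref{prop:abd}, we have $s\rho\rep_{E_i\rho}t\rho$ for all $(s,t)\in G_i$. Hence $\rho$ is a solution.

Conversely, let $\rho$ be a solution. Extend it to a substitution $\theta$ that maps $H_1\cup H_2$ to distinct parameters. For $\gamma=(s,t)\in G_i$, let $y_\gamma\theta$ and $y'_\gamma\theta$ be the terms given by Proposition \ref{prop:abd} for $s\rho\rep_{E_i\rho}t\rho$. Then $\theta$ is normal and satisfies \eqref{eq:three}, so it is an answer by Lemma \ref{lem:main}.
\end{proof}

\begin{remark}
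In a normal answer, every parameter is the value of a variable of the problem. Such an answer can be written without quantifiers and without new variables. The theorem therefore also holds when answers are required to have this form.
\end{remark}

\begin{remark}
The answers to a problem are the common answers to its implications. Hence, over a signature with two non-constant symbols of which one has arity at least two, the answers to a \emph{single} implication cannot be effectively described in any formalism for which it is decidable whether two descriptions intersect.
\end{remark}

\section{Monadic Signatures}
\label{sec:mon}

We now assume that $\F$ consists of a set $\F_0$ of constants and a set $\F_1$ of unary symbols. Every term has the form $w\,a$, where $w\in\F_1^*$ and $a$ is a constant or a variable, called the \emph{base} of the term. The bases of an answer can be guessed. Its words are left unknown, and the conditions they must satisfy are discovered during unification.

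\subsection{Constrained Unification}

A \emph{symbolic term} has the form $V a$, where $a$ is a base and $V$ is a word over $\F_1$ and a set of \emph{word variables}. A \emph{valuation} $\varphi$ maps word variables to $\F_1^*$, and thereby symbolic terms to terms.

The following rules operate on triples $(S,\mu,\X)$. Here $S$ is a set of unordered equations between symbolic terms, $\mu$ maps variables to symbolic terms, and the constraint $\X$ is a set of word equations.
\[
\begin{array}{llcl}
\text{(Defer)} & (\{Va\eq Wa\}\uplus S,\ \mu,\ \X) & \longrightarrow & (S,\ \mu,\ \X\cup\{V=W\})\\[2pt]
\text{(Bind)} & (\{Va\eq Wb\}\uplus S,\ \mu,\ \X) & \longrightarrow & (S\sigma,\ \mu\sigma,\ \X\cup\{VZ=W\})
\end{array}
\]
In (Bind), $a$ is a variable distinct from $b$, $Z$ is a fresh word variable, and $\sigma=\{a\mapsto Zb\}$. A pair $(\mu,\X)$ is an \emph{outcome} of $S$ if $(\emptyset,\mu,\X)$ is reachable from $(S,\mathrm{id},\emptyset)$.

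\begin{example}
The equation $Z_1\alpha\eq g\,Z_2\beta$ has two outcomes. One binds $\alpha$ to $Z\beta$ under the constraint $Z_1Z=gZ_2$. The other binds $\beta$ to $Z\alpha$ under the constraint $gZ_2Z=Z_1$.
\end{example}

\begin{lemma}
\label{lem:unif}
Let $S$ be a finite set of equations between symbolic terms.
\begin{enumerate}
\item Every outcome of $S$ is reached in polynomial time.
\item If $(\mu,\X)$ is an outcome of $S$ and $\varphi$ solves $\X$, then $\mu\varphi$ is an mgu of $S\varphi$.
\item If $\varphi$ is a valuation of the word variables of $S$ and $S\varphi$ is unifiable, then some extension of $\varphi$ solves the constraint of some outcome of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{app:unif}.
\end{proof}

\subsection{Decision Procedure}

\begin{lemma}
\label{lem:upper}
There is a nondeterministic polynomial-time algorithm that maps abduction problems to systems of word equations over $\F_1$, such that a problem has an answer iff some run outputs a solvable system.
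\end{lemma}

\begin{proof}
Let the implications be $\exists\vec y_i\,B'_i\Rightarrow\exists\vec z_i\,C'_i$, with free variables $X$. For each $x\in X$, guess a base $b_x$ among the constants and $|X|$ fixed parameters. Let $\theta$ map $x$ to $Z_xb_x$, where $Z_x$ is a fresh word variable. Up to renaming, every substitution of $X$ is $\theta\varphi$ for some guess and some $\varphi$. Then do the following for each $i$, using fresh word variables.
\begin{enumerate}
\item Guess an outcome $(\mu_i,\X_i)$ of $B'_i\theta$, and output $\X_i$.
\item Guess a substitution $\nu_i$ that maps each $z\in\vec z_i$ to a symbolic term $Z_zb$, where $b$ is a constant or a base occurring in $X\theta\mu_i$.
\item For each equation $Va\eq Wb$ in $C'_i\theta\mu_i\nu_i$, reject if $a\neq b$, and output $V=W$ otherwise.
\end{enumerate}
If $\varphi$ solves the output, then $\theta\varphi$ is an answer by Lemmas \ref{lem:ans} and \ref{lem:unif}.

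Conversely, let $\theta\varphi$ be an answer. Lemma \ref{lem:unif} gives outcomes $(\mu_i,\X_i)$ and an extension of $\varphi$ that solves every $\X_i$ and turns $\mu_i$ into an mgu. Lemma \ref{lem:ans} gives substitutions of the variables $\vec z_i$ that make the conclusions trivial. In their values, any variable not occurring in $X\theta\mu_i$ can be replaced by $c$. They then arise from a guess in Step 2 and a further extension of $\varphi$. This valuation solves the output.
\end{proof}

\subsection{Lower Bounds}

\begin{lemma}
\label{lem:we}
If $\F_1\neq\emptyset$, then the satisfiability of systems of word equations over $\F_1$ reduces to $\JCA(\F)$ in polynomial time.
\end{lemma}

\begin{proof}
By introducing new word variables, we may assume that all equations have the form $Z=a$ with $a\in\F_1$, or $Z_1=Z_2Z_3$. (The empty word is defined by $Z=ZZ$.) Fix $g\in\F_1$. We use a variable $h$, two variables $x_Z,u_Z$ for each word variable $Z$, and the following implications:
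\[
\begin{array}{ll}
h\eq c\Rightarrow\top,\quad h\eq g(u_Z)\Rightarrow\top,\quad x_Z\eq u_Z\Rightarrow h\eq c & \text{for each } Z,\\[2pt]
\top\Rightarrow x_Z\eq a(h) & \text{for each equation } Z=a,\\[2pt]
h\eq u_{Z_3}\Rightarrow x_{Z_2}\eq u_{Z_1} & \text{for each equation } Z_1=Z_2Z_3.
\end{array}
\]
A solution $Z\mapsto w_Z$ yields the answer $h\mapsto\alpha$, $x_Z\mapsto w_Z\alpha$, $u_Z\mapsto w_Zc$.

Conversely, let $\theta$ be an answer. By the first two implications, $h\theta$ is a parameter $\alpha$ that does not occur in $u_Z\theta$. By the third, the mgu of $x_Z\theta\eq u_Z\theta$ maps $\alpha$ to $c$. This is possible only if $x_Z\theta=w_Z\alpha$ and $u_Z\theta=w_Zc$ for some word $w_Z$. The remaining implications then state that the words $w_Z$ solve the system.
\end{proof}

\begin{lemma}
\label{lem:np}
$\JCA(\F)$ is NP-hard.
\end{lemma}

\begin{proof}
We reduce from the satisfiability of clause sets in which every clause is positive or negative, which is NP-complete \citep{GJ79}. Let $a,b$ be ground terms with distinct heads. We use the propositional variables and two further variables $p_+,p_-$. The implications are
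\[
p_+\eq a\wedge p_-\eq b\Rightarrow\top,\qquad p_+\eq b\wedge p_-\eq a\Rightarrow\top,
\]
and, for each clause with variables $v_1,\dots,v_k$ and sign $\epsilon\in\{+,-\}$,
\[
v_1\eq v_2\wedge\dots\wedge v_1\eq v_k\Rightarrow v_1\eq p_\epsilon.
\]
Given a satisfying assignment, map $p_+$ and the true variables to a parameter $\alpha_+$, and all other variables to a parameter $\alpha_-$. This is an answer.

Conversely, an answer $\theta$ maps $p_+,p_-$ to distinct parameters $\alpha_+,\alpha_-$. For a clause of sign $\epsilon$, the mgu $\mu$ of the premise satisfies $v_j\theta\mu=\alpha_\epsilon\mu$ for all $j$. Hence $\alpha_\epsilon$ occurs in some $v_j\theta$, and comparing sizes gives $v_j\theta=\alpha_\epsilon$. The assignment that makes $v$ true iff $v\theta=\alpha_+$ thus satisfies all clauses.
\end{proof}

\begin{theorem}
\label{thm:mon}
If all symbols of $\F$ have arity at most one, then $\JCA(\F)$ is in PSPACE. It is NP-complete if $|\F_1|\leq1$. In all cases, it is in NP iff the satisfiability of word equations over $\F_1$ is in NP.
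\end{theorem}

\begin{proof}
The satisfiability of systems of word equations is in PSPACE \citep{Plandowski04}. Over at most one letter, it amounts to solving linear equations over $\mathbb N$, which is in NP \citep{GJ79}. The claims follow from Lemmas \ref{lem:upper}, \ref{lem:we} and \ref{lem:np}.
\end{proof}

\section{Type Inference}
\label{sec:types}

We apply Theorem \ref{thm:undec} to a small language with one GADT, the type of equality witnesses. Types are terms over $\kw{int}$, $\kw{list}$, $\times$, $\rightarrow$ and a binary symbol $\kw{eq}$. Expressions are built from variables, unannotated abstractions, applications, the construct $\kw{match}\ e\ \kw{with}\ \kw{Refl}\mapsto e'$, and the following constants:
\[
\begin{array}{lll}
\kw{Refl}:\kw{eq}(\alpha,\alpha) & \kw{pair}:\alpha\rightarrow\beta\rightarrow\alpha\times\beta & \kw{left}:\kw{eq}(\alpha,\beta)\rightarrow\alpha\rightarrow\kw{int}\\
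\kw{0}:\kw{int} & \kw{single}:\alpha\rightarrow\kw{list}(\alpha) & \kw{right}:\kw{eq}(\alpha,\beta)\rightarrow\beta\rightarrow\kw{int}\\
 & \kw{same}:\alpha\rightarrow\alpha\rightarrow\kw{int} &
\end{array}
\]
The functions with result type $\kw{int}$ can be thought of as constant functions.

Judgements have the form $\Phi;\Gamma\vdash e:\tau$, where $\Phi$ is a conjunction of type equations. A constant has every instance of its displayed type. The other rules are those of the simply typed $\lambda$-calculus, together with
\[
\frac{\Phi;\Gamma\vdash e:\tau\qquad \Phi\rightarrow\tau\eq\tau'\text{ is valid}}{\Phi;\Gamma\vdash e:\tau'}
\]
and
\[
\frac{\Phi;\Gamma\vdash e:\kw{eq}(\tau_1,\tau_2)\qquad \Phi\wedge\tau_1\eq\tau_2\text{ is satisfiable}\qquad \Phi\wedge\tau_1\eq\tau_2;\Gamma\vdash e':\tau}{\Phi;\Gamma\vdash\kw{match}\ e\ \kw{with}\ \kw{Refl}\mapsto e':\tau}.
\]
The satisfiability condition rejects inaccessible branches. A closed expression $e$ is \emph{typable} if $\top;\emptyset\vdash e:\tau$ for some $\tau$.

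\begin{corollary}
Typability is undecidable, even for expressions with two occurrences of $\kw{match}$, neither of which lies inside the other.
\end{corollary}

\begin{proof}
Let $\F$ be the signature of types, and build $\Pb(\R)$ with $f={\times}$, $g=\kw{list}$ and $c=\kw{int}$. By pairing, we may write $B_i$ as one equation $L_i\eq R_i$, and $C_i$ as one equation $L'_i\eq R'_i$. These terms contain only $f$, $g$, $c$ and the variables $\vec x$ of the problem. Translate such terms into expressions by
\[
\ex{x}=x,\quad \ex{\kw{int}}=\kw{0},\quad \ex{\kw{list}(s)}=\kw{single}\,\ex{s},\quad \ex{s\times t}=\kw{pair}\,\ex{s}\,\ex{t}.
\]
Suppose that $\Gamma$ gives each $x\in\vec x$ the type $x\theta$, and that $\Phi$ has the mgu $\mu$. By Lemma \ref{lem:ans}, the conversion rule relates exactly the types with equal $\mu$-instances. By induction on $s$, we thus have $\Phi;\Gamma\vdash\ex{s}:\tau$ iff $\tau\mu=s\theta\mu$.

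Now let $e=\lambda\vec x.\lambda q_1.\lambda q_2.\,\kw{pair}\ (\kw{pair}\ d_1\ m_1)\ (\kw{pair}\ d_2\ m_2)$, where
\begin{align*}
d_i&=\kw{pair}\ (\kw{left}\ q_i\ \ex{L_i})\ (\kw{right}\ q_i\ \ex{R_i}),\\
m_i&=\kw{match}\ q_i\ \kw{with}\ \kw{Refl}\mapsto\kw{same}\ \ex{L'_i}\ \ex{R'_i}.
\end{align*}
A typing of $e$ assigns types $\vec x\theta$ to $\vec x$. Outside the two branches we have $\Phi=\top$, so $d_i$ is typable iff $q_i$ has the type $\kw{eq}(L_i\theta,R_i\theta)$. Given this, $m_i$ is typable iff $L_i\theta\eq R_i\theta$ has an mgu $\mu_i$ and $L'_i\theta\mu_i=R'_i\theta\mu_i$. By Lemma \ref{lem:ans}, $e$ is typable iff $\Pb(\R)$ has an answer.
\end{proof}

\section{Conclusion and Discussion}

Joint abduction over finite trees is decidable exactly for monadic signatures. The two sides of this classification have the same origin: a premise acts on the parameters of an answer as a substitution. On words, this yields only concatenation, and the residual equations of unification can be handed to a solver for word equations. On trees, a parameter can occur many times in a term, so a premise can also act on all the letters of a list at once. For type inference, this means that a complete algorithm must restrict the hypotheses it considers, or accept inaccessible branches, even in the absence of recursion and of polymorphic definitions.

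Some refinements are not covered by our results. If the signature has exactly one non-constant symbol, of arity at least two, then our reduction uses three implications, and we do not know whether two suffice. The reduction relies on the occurs check, so it does not apply as it stands to rational trees. It also uses premises with variables on both sides. It would be useful to know whether the problem becomes decidable when premises only equate variables with ground terms, as in the example of the introduction.

\appendix

\section{Proof of Lemma \ref{lem:rep}}
\label{app:tiling}

A \emph{tile} $\tau$ is a quadruple of colors $\kw n(\tau),\kw s(\tau),\kw e(\tau),\kw w(\tau)$, for its north, south, east and west sides. We reduce from the following problem. The input is a finite set $T$ of tiles and two distinct colors $a,b$. The question is whether some nonempty rectangle can be filled with tiles from $T$ so that:
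\begin{itemize}
\item adjacent tiles agree on their common side;
\item the north border reads $ab\dots b$;
\item the three other borders carry only the color $b$.
\end{itemize}
This problem is $\Sigma^0_1$-hard, by the standard simulation of Turing machines by tiles \citep[see][]{vEB97}. In that simulation, $b$ is the blank symbol and $a$ is the initial state scanning a blank. The machine erases its tape before halting, and one extra tile removes the halted head.

Let $\#$ be a new color, and let $\Gamma$ consist of $a$, $b$, $\#$ and the colors of $T$. Let $T'$ be $T$ together with a \emph{wall} tile, whose north and south colors are $\#$ and whose east and west colors are $b$. Each direction $d\in\{\kw n,\kw s,\kw e,\kw w\}$ extends to a morphism from $T'^*$ to $\Gamma^*$.

\begin{proposition}
\label{prop:word}
A tiling exists iff there are $\mathbf t\in T'^*$ and $n\geq0$ such that
\begin{equation}
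\label{eq:tile}
a\,b^n\,\#\,\kw s(\mathbf t)=\kw n(\mathbf t)\,\#\,b\,b^n
\qquad\text{and}\qquad
b\,\kw e(\mathbf t)=\kw w(\mathbf t)\,b.
\end{equation}
\end{proposition}

\begin{proof}
Split $\mathbf t$ at its walls into words $\mathbf t_1,\dots,\mathbf t_m\in T^*$. The color $\#$ occurs in $\kw n(\mathbf t)$ and $\kw s(\mathbf t)$ exactly at the walls. The first equation therefore holds iff
\[
\kw n(\mathbf t_1)=ab^n,\qquad \kw s(\mathbf t_j)=\kw n(\mathbf t_{j+1})\ \text{ for } j<m,\qquad \kw s(\mathbf t_m)=b^{n+1}.
\]
In this case all the $\mathbf t_j$ have length $n+1$. The second equation then holds iff consecutive tiles in each $\mathbf t_j$ agree and each $\mathbf t_j$ has the color $b$ at both ends. So \eqref{eq:tile} states that $\mathbf t_1,\dots,\mathbf t_m$ are the rows of a tiling.
\end{proof}

\subsubsection*{The system}

We identify the following objects with pairwise distinct letters: the colors in $\Gamma$, the tiles in $T'$, the pairs $(\tau,d)$ of a tile and a direction, four markers $o_0,\dots,o_3$, and the auxiliary letters introduced below.

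A \emph{sort} is a pair $(\Delta,o)$, where $\Delta$ is a set of letters and $o$ is a marker. A term has this sort if it is $[w;o]$ with $w\in\Delta^*$. The \emph{main unknowns} and their intended sorts are as follows, where $d$ ranges over the directions and $k$ over $\{1,2,3\}$:
\[
\begin{array}{lll}
t:(T',o_0), & t_d:(T'\times\{d\},o_0), & x_d:(\Gamma,o_0),\\[2pt]
u:(\{b\},o_0), & x:(\Gamma,o_0), & z_k:(\Gamma,o_k).
\end{array}
\]
For each main unknown $v$ and $j=1,2$, we add an auxiliary unknown $v^j$ and two auxiliary letters $\sigma_v^j,\omega_v^j$. The equations \eqref{eq:tile} are split into three concatenations $R_k=P_kQ_k$, given by the terms
\[
\begin{array}{lll}
P_1=a\cdot u, & Q_1=\#\cdot x_{\kw s}, & R_1=x,\\
P_2=x_{\kw n}, & Q_2=\#\cdot(b\cdot u), & R_2=x,\\
P_3=x_{\kw w}, & Q_3=b\cdot o_0, & R_3=b\cdot x_{\kw e}.
\end{array}
\]
The rules and goals form three groups. In the table, $v$ ranges over the main unknowns, $(\Delta,o)$ is the sort of $v$, and $p\in\Delta$, $j\in\{1,2\}$, $\tau\in T'$.
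\[
\begin{array}{l|l|l|l}
 & \text{Sorts} & \text{Colors} & \text{Concatenations}\\ \hline
E_1 & (\omega_v^j,\ \sigma_v^j\cdot\omega_v^j) & & (o_k,\ Q_k)\\[2pt]
G_1 & (\sigma_v^j\cdot v^j,\ v^j) & & (z_k,\ R_k)\\[2pt]
E_2 & (\sigma_v^j,\ p),\ \ (\omega_v^j,\ o) & (\tau,\ (\tau,d)),\ \ ((\tau,d),\ d(\tau)) & (o_k,\ o_0)\\[2pt]
G_2 & (v^j,\ v) & (t,\ t_d),\ \ (t_d,\ x_d) & (z_k,\ P_k)
\end{array}
\]
Every rule consists of two distinct letters, or of a letter and a cell, so this is a replacement system.

Fix a ground substitution $\rho$, and write $\rep_i$ for $\rep_{E_i\rho}$. Two letters are \emph{adjacent} if they form a rule of $E_2$, in either order. Proposition \ref{prop:dec} yields the following facts.
\begin{enumerate}
\item[(F1)] If $p$ is a color or a letter $\sigma_v^j$, then $p\rep_1 s$ implies $s=p$.
\item[(F2)] $[w;o]\rep_2 s$ iff $s=[w';o']$, where $|w'|=|w|$ and the corresponding letters of $wo$ and $w'o'$ are equal or adjacent.
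\end{enumerate}
Indeed, the letters in (F1) are not sides of rules in $E_1\rho$, and no cell is a side of a rule in $E_2$.

\subsubsection*{Sorts}

Let $\sigma=\sigma_v^j$ and $\omega=\omega_v^j$. We claim that, for any $\rho$,
\[
\sigma\cdot s\rep_1 s\quad\text{iff}\quad s=[\sigma^n;\omega]\text{ for some } n.
\]
The ``if'' direction uses the rule $(\omega,\sigma\cdot\omega)$ at the end of the list. The converse is by induction on $s$. The terms $Q_k\rho$ begin with a color, so the only rule with a side of the form $\sigma\cdot s$ is $(\omega,\sigma\cdot\omega)$. A root step therefore gives $s=\omega$. Otherwise, Proposition \ref{prop:dec} and (F1) give $s=\sigma\cdot s'$ and $s\rep_1 s'$, and the induction hypothesis applies to $s'$.

Let $v$ have the intended sort $(\Delta,o)$, and suppose that the four goals of the first group for $v$ hold. The letters adjacent to $\sigma_v^j$ are those in $\Delta$, and the only letter adjacent to $\omega_v^j$ is $o$. By the claim and (F2), $v\rho=[w;o']$, where the letters of $w$ belong to
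\[
(\Delta\cup\{\sigma_v^1\})\cap(\Delta\cup\{\sigma_v^2\})=\Delta,
\]
and $o'\in\{o,\omega_v^1\}\cap\{o,\omega_v^2\}=\{o\}$. So $v\rho$ has the intended sort. Conversely, if $v\rho=[w;o]$ with $w\in\Delta^*$, then the four goals are satisfied by taking $v^j\rho=[(\sigma_v^j)^{|w|};\omega_v^j]$.

From now on we assume that all main unknowns have their intended sorts. Then $t\rho=[\mathbf t;o_0]$ for some $\mathbf t\in T'^*$, and $u\rho=[b^n;o_0]$ for some $n$.

\subsubsection*{Colors}

The only letter in $T'\times\{d\}$ adjacent to a tile $\tau$ is $(\tau,d)$, and the only color adjacent to $(\tau,d)$ is $d(\tau)$. By (F2), the goals $(t,t_d)$ and $(t_d,x_d)$ hold iff $t_d\rho$ is the copy of $t\rho$ over $T'\times\{d\}$ and $x_d\rho=[d(\mathbf t);o_0]$.

\subsubsection*{Concatenations}

Write $P_k\rho=[\mathbf p_k;o_0]$, $Q_k\rho=[\mathbf q_k;o_0]$ and $R_k\rho=[\mathbf r_k;o_0]$, with $\mathbf p_k,\mathbf q_k,\mathbf r_k\in\Gamma^*$. No two colors are adjacent, and $o_k$ is adjacent to $o_0$. By (F2), the goal $(z_k,P_k)$ holds iff $z_k\rho=[\mathbf p_k;o_k]$.

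We claim that, for all $w,w'\in\Gamma^*$,
\[
[w;o_k]\rep_1[w';o_0]\quad\text{iff}\quad w'=w\,\mathbf q_k.
\]
The ``if'' direction uses the rule $(o_k,Q_k)$ at the end of the list. For the converse, note that $(o_k,Q_k\rho)$ is the only rule of $E_1\rho$ with a side ending in $o_k$. We argue by induction on $w$. If $w$ is empty, then the two terms are distinct and the left one is a letter, so the step is a root step and $w'=\mathbf q_k$. If $w$ is not empty, then the step is not a root step. By Proposition \ref{prop:dec} and (F1), $w$ and $w'$ begin with the same color, and the induction hypothesis applies to their remainders.

Hence the goals of the third group hold iff $z_k\rho=[\mathbf p_k;o_k]$ and $\mathbf r_k=\mathbf p_k\mathbf q_k$ for $k=1,2,3$.

\subsubsection*{Conclusion}

In a solution, the three equalities $\mathbf r_k=\mathbf p_k\mathbf q_k$ read
\[
\mathbf r_1=a\,b^n\,\#\,\kw s(\mathbf t),\qquad
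\mathbf r_2=\kw n(\mathbf t)\,\#\,b\,b^n,\qquad
b\,\kw e(\mathbf t)=\kw w(\mathbf t)\,b.
\]
Since $R_1=R_2$, they imply \eqref{eq:tile}. Conversely, if $\mathbf t$ and $n$ satisfy \eqref{eq:tile}, then the values described above for the main and auxiliary unknowns form a solution. By Proposition \ref{prop:word}, the system is solvable iff a tiling exists. \qed

\section{Proof of Lemma \ref{lem:unif}}
\label{app:unif}

\paragraph{Item 1.} Each step removes an equation and appends at most one word variable to each symbolic term. The number of steps and the size of the triples are therefore polynomial.

\paragraph{Item 2.} Apply $\varphi$ to the whole derivation. A (Defer) step deletes a trivial equation. A (Bind) step acts on an equation $w\,a\eq w\,z\,b$, where $z=Z\varphi$. This equation has the same unifiers as $a\eq z\,b$, and the step eliminates the variable $a$, which does not occur in $z\,b$. These are steps of the standard unification algorithm, so the final substitution $\mu\varphi$ is an mgu of $S\varphi$.

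\paragraph{Item 3.} We use induction on the number of equations. Take an equation $Va\eq Wb$ in $S$, and let $w=V\varphi$ and $w'=W\varphi$. Let $\eta$ unify $S\varphi$.

If $a=b$, then $w\,(a\eta)=w'\,(a\eta)$ implies $w=w'$, so (Defer) adds an equation that $\varphi$ solves.

If $a\neq b$, we may assume by symmetry that $|w|\leq|w'|$. Then $w'=wz$ and $a\eta=z\,(b\eta)$ for some word $z$. If $a$ is a variable, apply (Bind) and let $Z\varphi=z$. If $a$ is a constant, then $z$ is empty and $b$ is a variable. In this case apply (Bind) to $b$ and let $Z\varphi=\varepsilon$.

In every case, the extended valuation solves the new word equation. The remaining equations are still unifiable under it, by the argument for Item 2, and the induction hypothesis applies to them. \qed

\end{document}
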